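\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\arabic*),nosep}
\setitemize{nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
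\newcommand{\frn}{\mathfrak{n}}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\db}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Br}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Wakimoto-type realization via an explicit BV effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yano's theorem that the Wakimoto realization, for any simple Lie algebra and any level, comes from a map of factorization algebras on $\bbC$ obtained by BV quantization.
We write the effective action in closed form and check the quantum master equation at infinite scale, where it is linear.
The check rests on a partial fraction identity and on one gauge transformation formula, used twice.
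It needs neither Lie algebra cohomology nor heat kernel asymptotics, and it does not assume that the Wakimoto realization exists.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \emph{Wakimoto realization} expresses the currents of the affine vertex algebra $V^\kappa(\frg)$ through a $\beta\gamma$-system and a Heisenberg field of level $\kappa-\kappa_c$.
Wakimoto \cite{Wak86} found it for $\mathfrak{sl}_2$.
Feigin and Frenkel \cite{FF90,Fre07} proved its existence for every simple $\frg$ by a cohomological argument.
De Boer and Feh\'er \cite{dBF97} later gave a formula for all the currents and verified it by a long calculation of operator products.

In the theory of \emph{factorization algebras} of Costello and Gwilliam \cite{CG17,CG21}, a holomorphic field theory on $\bbC$ yields a vertex algebra through a functor $\bbV$, and a symmetry of the theory yields a Noether map.
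Yano \cite{Yan26} showed that the Wakimoto realization is the image of a Noether map under $\bbV$.
Away from the critical level, the theory involved is degenerate in the sense of Butson and Yoo \cite{BY16}.

The proof in \cite{Yan26} is by obstruction theory.
It uses the finiteness theorem and the wheel formula for anomalies of holomorphic theories \cite{Cos11,Wil20}, reduces the anomaly class to the Cartan subalgebra by local Lie algebra cohomology, and evaluates it by Gaussian integrals.
A second round of graph computations treats the general level.
One could instead start from Li's theorem \cite{Li23}, which translates the renormalized master equation of a chiral theory into a vertex algebra identity.
That route needs both Li's analysis and a separate proof of the Wakimoto realization.
Bruegmann \cite{Bru20} builds a factorization algebra from any graded vertex algebra, but its comparison with the Kac--Moody factorization algebra is listed as open in \cite{Ni25}.

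The purpose of this note is to replace these arguments by one direct calculation, valid at all levels.
The action is of first order in the fields $\beta$ and $b$, so its Feynman graphs can be summed.
Trees sum to the solution of a fixed point equation, and wheels sum to a determinant.
At infinite scale the BV Laplacian vanishes, and the master equation just asks for the gauge variation of this sum.

\subsection*{Main results}

Let $\clG_1=\Omega^{0,*}_{\bbC}\otimes\frg$.
Let $\clM_\frg$ be the $\beta\gamma$-theory with target $\frn_+$, and let $\clW_\kappa$ be its sum with the Heisenberg theory.
We prove the two theorems stated in the introduction of \cite{Yan26}.
Their terms are recalled in \S\ref{s:BV} and \S\ref{s:CG}.

\begin{mainthm}\label{thm:crit}
Let $\frg$ be a simple Lie algebra.
There is a quantum outer-action $\{S[L]\}_{L>0}$ of $\clG_1$ on $\clM_\frg$ whose Noether map
\[
 \bbU^\hbar_{\phi(\kappa_c)}(\clG_1)[\hbar^{-1}]\lto\Obs^q_{\clM_\frg}[\hbar^{-1}]
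\]
is a map of amenably holomorphic factorization algebras.
Applying $\bbV$ and setting $\hbar=2\pi i$ gives the Wakimoto realization $V^{\kappa_c}(\frg)\to\beta\gamma^{\otimes\dim\frn_+}$.
\end{mainthm}

\begin{mainthm}\label{thm:gen}
Let $\frg$ be a simple Lie algebra and $\kappa\in(\Sym^2\frg^\vee)^\frg$.
There is a quantum outer-action $\{S[L]\}_{L>0}$ of $\clG_1$ on $\clW_\kappa$ whose Noether map
\[
 \bbU^\hbar_{\phi(\kappa)}(\clG_1)[\hbar^{-1}]\lto\Obs^q_{\clW_\kappa}[\hbar^{-1}]
\]
is a map of amenably holomorphic factorization algebras.
Applying $\bbV$ and setting $\hbar=2\pi i$ gives the Wakimoto realization $V^{\kappa}(\frg)\to\beta\gamma^{\otimes\dim\frn_+}\otimes\pi^{\kappa-\kappa_c}$.
\end{mainthm}

In both cases $S[L]$ is the limit $\lim_{\epsilon\to0}W(P(\epsilon,L),S)$ of the renormalization group flow of the $S^1$-invariant local functional \eqref{eq:S}.
It is given in closed form by \eqref{eq:Schi}.
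The further topics of \cite{Yan26} (injectivity, BD centers, and $\bbC^d$) are not treated here.

The only results we quote, apart from Wick's theorem and elementary distribution theory, are the construction of $\bbV$ and its two basic examples in \cite[Chapter 5]{CG17}.
We use the definitions of \cite{Yan26} but none of its results.

Several ideas are borrowed.
A correction term of the shape \eqref{eq:omega} is due to de Boer and Feh\'er \cite{dBF97}.
The reduction of $\beta\gamma$ graphs to trees and wheels, and the form of the resulting anomaly, appear in \cite{Cos11,GGW20}.
Lemma \ref{lem:wheel} is the classical chiral anomaly, and Lemma \ref{lem:gauge} is an infinitesimal Polyakov--Wiegmann formula \cite{PW83,PW84}.
The explanation of the level shift by an anomalous change of variables goes back to the path integral argument of \cite{GMO90}.
The formula for the Noether map is that of \cite[Chapter 13]{CG21}.
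Our contribution is to combine these into a complete proof in the BV setting.

\subsection*{Organization}

In \S\ref{s:BV} we fix conventions for observables and actions, and in \S\ref{s:CG} we recall the associated vertex algebras.
The proof occupies \S\ref{s:main}.
We sum the graphs in \S\ref{ss:eff}, check the master equation in \S\ref{ss:QME}, and identify the resulting map in \S\ref{ss:Noether} and \S\ref{ss:Wak}.

\subsection*{Notations and terminology}
\begin{itemize}
\item We write $\frg=\frn_+\oplus\frh\oplus\frn_-$ and $\frb_-=\frh\oplus\frn_-$. The root vectors of $\frn_+$ are $e_\alpha$ $(\alpha\in\Delta_+)$, and the Chevalley generators are $e_i=e_{\alpha_i},h_i,f_i$.
\item The critical level $\kappa_c$ is $-\frac12$ times the Killing form. We put $\kappa'=\kappa-\kappa_c$ and $t=\hbar/2\pi i$.
\item The symbol $\partial$ means $\partial/\partial z$, acting on the coefficients of a form. We put $\db=d\bar z\,\partial_{\bar z}$, and $d^2z$ is Lebesgue measure.
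\item The letter $\psi$ denotes a compactly supported smooth radial function on $\bbC$ equal to $1$ near $0$.
\end{itemize}
We write everything for $\clW_\kappa$.
For $\clM_\frg$, put $\kappa=\kappa_c$ and delete the field $b$.
Then $\kappa'=0$, and every argument below applies unchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The BV formalism}\label{s:BV}

In this section we spell out the definitions of \cite[\S2]{Yan26} for the theory at hand and fix all signs.

\subsection{Fields and functionals}

The fields of $\clW_\kappa$ and the background field are
\[
 \gamma\in\Omega^{0,*}\otimes\frn_+,\quad
 \beta\,dz\in\Omega^{1,*}\otimes\frn_+^\vee,\quad
 b\,dz\in\Omega^{1,*}\otimes\frh^\vee,\qquad
 A\in\Omega_c^{0,*}\otimes\frg[1].
\]
Let $\clR$ be the algebra of formal power series in $A$ whose coefficients are continuous polynomial functionals of the fields, over $\bbC[\hbar^{\pm1}]$.
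All sums below are finite in each degree in $A$.
We regard $\gamma,\beta,b,A$ as $\clR$-valued forms $F=F_0+d\bar z\,F_1$, of total degrees $0,0,0,1$.

Let $\delta=d_{\clG_1}+Q$ be the sum of the Chevalley--Eilenberg differential and the free BV differential on $\clR$.
It anticommutes with $d\bar z$.
The total differential $D=\delta+\db$ is determined by
\begin{equation}\label{eq:D}
 D\gamma=D\beta=Db=0,\qquad DA=-\tfrac12[A,A].
\end{equation}
For compactly supported $F$, put
\[
 \br F=\frac1{2\pi i}\int_\bbC dz\wedge F=-\frac1\pi\int F_1\,d^2z,\qquad
 PF=\frac1{\pi z}*F_1 .
\]
Stokes' theorem and the fact that $1/\pi z$ is a fundamental solution of $\partial_{\bar z}$ give
\begin{equation}\label{eq:rules}
 \delta\br F=-\br{DF},\qquad \br{\partial F}=0,\qquad (DP+PD)F=F .
\end{equation}

\subsection{Quantum observables}

A \emph{profile} is a smooth function $\chi$ of $|z|^2$, and a \emph{cutoff} is a profile with $\chi(0)=1$.
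The main cutoffs are $\chi_L=e^{-|z|^2/4L}$ and $\chi_\infty=1$.
For a profile $\chi$, put $p=\chi/z$ and consider the following contractions of $0$-form components:
\begin{equation}\label{eq:contr}
 \beta_\alpha(z)\gamma_{\alpha'}(w)\mapsto t\,\delta_{\alpha\alpha'}\,p(z-w),\qquad
 b(h)(z)\,b(h')(w)\mapsto-t^2\kappa'(h,h')\,(\partial p)(z-w).
\end{equation}
If $\chi(0)=0$, then $p$ is smooth and $p(0)=0$.
In this case \eqref{eq:contr} defines a second order operator $C_\chi$ on functionals.
The heat kernel propagator is
\[
 \int_\epsilon^L\frac{\bar z}{4s^2}\,e^{-|z|^2/4s}\,ds=\frac{\chi_L-\chi_\epsilon}{z},
\]
so $C_{\chi_L-\chi_\epsilon}$ is the operator $\hbar\partial_{P(\epsilon,L)}$ of \cite{Yan26}, up to a constant rescaling of $b$.

Let $\chi$ be a cutoff and $U\subset\bbC$ an open set.
The complex $\Obs_\chi(U)$ consists of the polynomial functionals of the fields with compact support in $U$, with differential
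\begin{equation}\label{eq:Qchi}
 Q+\hbar\Delta_\chi:=e^{C_{\chi-1}}\,Q\,e^{-C_{\chi-1}}=Q+[C_{\chi-1},Q].
\end{equation}
The operator $\Delta_{\chi_L}$ contracts with $\partial_{\bar z}\bigl((\chi_L-1)/z\bigr)=-e^{-|z|^2/4L}/4L$ and is the usual scale $L$ BV Laplacian.
Note that $\Delta_1=0$.
We write $\{-,-\}_\chi$ for the bracket associated with $\Delta_\chi$.

The product of observables with disjoint supports is $O*O'=\mult\, e^{C^\times_\chi}(O\otimes O')$, where $C_\chi^\times$ contracts a field of $O$ with a field of $O'$.
When $\chi(0)=0$, the Leibniz rule gives
\begin{equation}\label{eq:Leib}
 e^{C_\chi}(OO')=\mult\, e^{C_\chi^\times}\bigl(e^{C_\chi}O\otimes e^{C_\chi}O'\bigr).
\end{equation}
Hence $*$ is the product which \cite{Yan26} defines as a limit, and $e^{C_{\chi'-\chi}}\colon\Obs_\chi\to\Obs_{\chi'}$ is an isomorphism of factorization algebras.
We identify all $\Obs_\chi$ by these maps and call the result $\Obs^q_{\clW_\kappa}$.
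Polynomial observables sit inside the completed ones of \cite{Yan26}, so it is enough to construct a map into them.

\subsection{Equivariant field theory}

\begin{dfn}[cf.\ {\cite[\S2.3]{Yan26}}]\label{dfn:action}
A \emph{quantum outer-action} of $\clG_1$ is given by elements $S[\chi]\in\clR$ of degree $0$, one for each cutoff.
They vanish at $A=0$, contain no negative powers of $\hbar$, and satisfy the following conditions.
\begin{enumerate}
\item (Renormalization group equation) $e^{C_{\chi'-\chi}}e^{S[\chi]/\hbar}=e^{S[\chi']/\hbar}$.
\item (Locality) $S[\chi]$ has smooth first derivative. If $\chi$ is supported in $|z|\le a$, then the part of degree $l$ in $A$ is supported on configurations of diameter at most $(l-1)a$.
\item (Master equation) $\delta S[\chi]+\frac12\{S[\chi],S[\chi]\}_\chi+\hbar\Delta_\chi S[\chi]$ depends on $A$ alone.
\end{enumerate}
\end{dfn}

The family indexed by $L$ is $S[L]=S[\chi_L]$.
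The support conditions of \cite{Yan26} come from \cite{CG21}, where they refer to properly supported propagators.
This is why we allow all cutoffs: by (2), the equivalent family given by $\psi(z/\sqrt L)\chi_L$ satisfies them literally.

For an invariant symmetric form $(-,-)$ on a Lie algebra, and a compactly supported form $X$ of total degree $1$ with values in that Lie algebra, put
\[
 \Phi_{(-,-)}(X)=\tfrac12\Br{(X,\partial X)} .
\]
The functional $\Phi_\kappa(A)$ is the Kac--Moody cocycle $\phi(\kappa)$.
The \emph{Kac--Moody factorization algebra} is
\[
 \bbU_{\phi(\kappa)}(\clG_1)(U)=\bigoplus_{l\ge0}\Sym^l\bigl(\Omega_c^{0,*}(U)\otimes\frg[1]\bigr),
\]
with the symmetric product, and with the differential transposed to $d_{\clG_1}-\Phi_\kappa$.
The superscript $\hbar$ indicates extension of scalars in each summand.
A linear map $w\colon\bbU_{\phi(\kappa)}(\clG_1)(U)\to\Obs_\chi(U)$ is determined by its generating function $Z(A)=w(e^A)$.
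By the definition of the differential, $w$ is a cochain map if and only if
\begin{equation}\label{eq:cochain}
 (\delta+\hbar\Delta_\chi)Z=\Phi_\kappa(A)\,Z .
\end{equation}
The \emph{Noether map} of an action is the map with $Z=e^{S[\chi]/\hbar}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Costello--Gwilliam functor}\label{s:CG}

In this section we recall the two vertex algebras to be compared.
A holomorphically translation invariant, $S^1$-equivariant prefactorization algebra on $\bbC$ is \emph{amenably holomorphic} if its complexes on discs satisfy the hypotheses of \cite[Theorem 5.3.3]{CG17}.
By that theorem, the sum $\bbV$ of the $S^1$-weight spaces in the cohomology of a disc is then a vertex algebra.
Its operations are defined by the products and the translations, so an equivariant map induces a homomorphism.

\subsection{The universal affine vertex algebra}

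By \cite[\S5.5]{CG17}, $\bbU_{\phi(\kappa)}(\clG_1)$ is amenably holomorphic and its vertex algebra is $V^\kappa(\frg)$.
The mode $x_{(k)}$ of $x\in\frg$ is multiplication by $z^k\db\psi\otimes x$, where $\psi=1$ on the disc carrying the vector acted upon.
In particular,
\begin{equation}\label{eq:gen}
 x_{(-1)}|0\rangle=[\sigma\otimes x],\qquad \sigma=z^{-1}\db\psi .
\end{equation}
Let us check this normalization against our signs.
For a $\frg$-valued function $\mu$ and a $\frg$-valued $(0,1)$-form $\nu$, the product $\db\mu\cdot\nu$ is cohomologous to $[\mu,\nu]+\br{\kappa(\partial\mu,\nu)}$.
Also $\br{z^k\sigma}=\delta_{k,0}$.
Taking $\mu=z^k\psi\otimes x$ gives $x_{(0)}x'=[x,x']$ and $x_{(1)}x'=\kappa(x,x')|0\rangle$, as required.

\subsection{The free field vertex algebra}\label{ss:free}

At $\chi=1$ the complexes $\Obs_1(U)$ are those of the classical observables.
As complexes, the components of $b$ are further copies of $\beta$.
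By \cite[Lemma 5.4.10]{CG17}, the cohomology of a disc lies in degree $0$, and its weight spaces have as bases the monomials in the $z$-derivatives of $\gamma,\beta,b$ at the center.
The hypotheses on discs therefore hold as they do for the $\beta\gamma$-system.
The product $*$ is Wick's formula with
\[
 \beta_\alpha(z)\gamma_{\alpha'}(w)\sim\frac{t\,\delta_{\alpha\alpha'}}{z-w},\qquad
 b(h)(z)\,b(h')(w)\sim\frac{t^2\kappa'(h,h')}{(z-w)^2}.
\]
So $\bbV(\Obs^q_{\clW_\kappa})$ is the free field vertex algebra with these operator products, and monomials correspond to normally ordered products.
At $\hbar=2\pi i$ we have $t=1$, and it becomes $\beta\gamma^{\otimes\dim\frn_+}\otimes\pi^{\kappa-\kappa_c}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The BV construction of the Wakimoto realizations}\label{s:main}

In this section we prove Theorems \ref{thm:crit} and \ref{thm:gen}.

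\subsection{The finite dimensional setting}

Identify the group $N_+$ with the big cell of $G/B_-$.
For $x\in\frg$ and $n\in N_+$, write
\[
 n^{-1}xn=u_x+v_x,\qquad u_x\in\frn_+,\quad v_x\in\frb_-.
\]
A bar denotes the projection $\frb_-\to\frh$.
The vector fields $(\xi_xf)(n)=\frac{d}{d\epsilon}f(e^{-\epsilon x}nB_-)|_{\epsilon=0}$ satisfy
\[
 [\xi_x,\xi_{x'}]=\xi_{[x,x']},\qquad \theta(\xi_x)=-u_x,\quad\text{where }\theta=n^{-1}dn .
\]
Choose any polynomial coordinates $y=\sum y_\alpha e_\alpha\in\frn_+$ on $N_+$ such that $y_\alpha$ has weight $-\alpha$ and $\xi_{e_\alpha}y_\alpha=1$.
One choice is $n=\exp(-y)$.
Then $\xi_x$ is an $\frn_+$-valued polynomial in $y$, and we let $J_x$ be its Jacobian matrix.
Define $M(y)\in\End(\frn_+)$ by $\theta=-M\,dy$.
Let $\rho$ be the representation of $\frb_-$ on $\frg/\frb_-\simeq\frn_+$.

\begin{lem}\label{lem:fd}
The following statements hold.
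\begin{enumerate}
\item $M$ is unitriangular with respect to the height of roots.
\item $-J_x=M^{-1}\rho(v_x)M+M^{-1}\xi_x(M)$.
\item For $v,v'\in\frb_-$, we have $\kappa(v,v')=\kappa(\bar v,\bar v')$ and $\tr\rho(v)\rho(v')=-\kappa_c(\bar v,\bar v')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The entry $M_{\alpha\alpha'}$ has weight $\alpha'-\alpha$.
For $\alpha\ne\alpha'$ it therefore vanishes unless $\alpha$ is higher than $\alpha'$.
The diagonal entries are constant, and equal $1$ by our normalization.

(2) The $\frn_+$-component of $d(u_x+v_x)=-[\theta,u_x+v_x]$ is $du_x+[\theta,u_x]=\rho(v_x)\theta$.
By Cartan's formula,
\[
 L_{\xi_x}\theta=-du_x-[\theta,u_x]=-\rho(v_x)\theta .
\]
Substituting $\theta=-M\,dy$ and $L_{\xi_x}dy=J_x\,dy$ gives $\xi_x(M)+MJ_x=-\rho(v_x)M$.

(3) The subalgebra $\frn_-$ is orthogonal to $\frb_-$.
The matrix $\rho(v)$ is triangular with diagonal entries $\alpha(\bar v)$, and $\sum_{\alpha\in\Delta_+}\alpha\otimes\alpha=-\kappa_c$ on $\frh$.
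\end{proof}

Define polynomial $1$-forms on $N_+$ by
\begin{equation}\label{eq:omega}
 \omega_x=\tr\bigl(\rho(v_x)\,dM\,M^{-1}\bigr)-\kappa(x,dn\,n^{-1}).
\end{equation}
We write $\omega_x(\gamma)$ for the result of substituting $\gamma$ for $y$ and $\partial\gamma$ for $dy$.
All these objects are linear in $x$, so we may put $x=A$.
The currents and the action are
\begin{equation}\label{eq:S}
 j_x=\beta\bigl(\xi_x(\gamma)\bigr)+b\bigl(\bar v_x(\gamma)\bigr)+t\,\omega_x(\gamma),\qquad
 S=\int_\bbC dz\wedge j_A .
\end{equation}
Thus $S/\hbar=t^{-1}\br{j_A}$.

\subsection{The effective action}\label{ss:eff}

Let $\chi$ be a profile, $p=\chi/z$, and $P_\chi F=\pi^{-1}p*F_1$.
The equation
\begin{equation}\label{eq:Gamma}
 \Gamma=\gamma+P_\chi\,\xi_A(\Gamma)
\end{equation}
has a unique solution in formal power series in $A$, found by iteration.
Its coefficients are smooth in $z$.
Put
\[
 B=v_A(\Gamma),\qquad H=\bar B,\qquad J=J_A(\Gamma)=\lambda+d\bar z\,m .
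\]
These forms vanish outside the support of $A$.
For $k\ge2$ and compactly supported smooth matrix functions $m_i$, let
\[
 W_k(m_1,\dots,m_k)=\frac1{\pi^k}\int\tr\bigl(m_1(z_1)\cdots m_k(z_k)\bigr)\,
 p(z_1-z_2)\cdots p(z_k-z_1)\,d^2z_1\cdots d^2z_k .
\]
For $k=2$ we take the principal value, that is, the limit of the integrals over $|z_1-z_2|>\epsilon$.
Each $W_k$ is cyclically symmetric.
We define $S[\chi]$ by
\begin{equation}\label{eq:Schi}
 \frac{S[\chi]}{\hbar}
 =\frac1t\Br{\beta(\xi_A(\Gamma))+b(H)}+\Br{\omega_A(\Gamma)}
 +\frac12\Br{\kappa'(H,\partial P_\chi H)}+\sum_{k\ge2}\frac1kW_k(m,\dots,m).
\end{equation}

\begin{prop}\label{prop:graphs}
The following statements hold.
\begin{enumerate}
\item If $\chi(0)=0$, then $e^{S[\chi]/\hbar}=e^{C_\chi}e^{S/\hbar}$.
\item For every profile, the part of $S[\chi]$ of degree $l$ in $A$ is a finite sum over connected graphs with $l$ vertices. Each term pairs a translation invariant distribution on $\bbC^l$ with a product of $l$ local expressions, each linear in $A$.
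\item These distributions converge whenever a uniformly bounded sequence of profiles converges to a profile pointwise on $\bbC\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Wick's theorem, $\log(e^{C_\chi}e^{S/\hbar})$ is a sum over connected graphs.
We call the three kinds of vertex in \eqref{eq:S} the $\beta$-, $b$- and $\omega$-vertices.
Orient each $\beta\gamma$-edge away from its $\beta$-leg.
A vertex has at most one leg of type $\beta$ or $b$, so at most one edge leaves it.
Hence a connected graph consists of trees of $\beta$-vertices, oriented towards a core of one of the following kinds:
\begin{itemize}
\item a single vertex;
\item two $b$-vertices joined by an edge;
\item an oriented cycle of $k$ $\beta$-vertices.
\end{itemize}
Contracting one $\beta$-vertex into a leg $\gamma(z)$ replaces that leg by
\[
 -\frac1\pi\int p(w-z)\,\xi_A(\gamma)_1(w)\,d^2w=\bigl(P_\chi\xi_A(\gamma)\bigr)(z).
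\]
The sum over trees is therefore the iterative solution of \eqref{eq:Gamma}, and it replaces $\gamma$ by $\Gamma$ in the core.
Single vertices give the first two terms of \eqref{eq:Schi}, and pairs of $b$-vertices give the third.
A $k$-cycle gives $W_k(m,\dots,m)$ with symmetry factor $1/k$.
The case $k=1$ does not contribute, since $p(0)=0$.

(2), (3) Expanding $\Gamma$ in \eqref{eq:Schi} produces the same graphs for every profile.
Use as coordinates the positions of the vertices on the cycle (or of one vertex, if there is no cycle) and the differences along all other edges.
The distribution of the graph is then a tensor product of copies of $p$, copies of $\partial p$, and at most one cycle kernel.
It suffices to treat each factor.

Since $|p|\le\mathrm{const}/|z|$, dominated convergence applies to $p$, and hence to $\partial p$ as a distribution.
For a cycle of length $k\ge3$ with edge differences $\zeta_i$, the inequality of arithmetic and geometric means gives
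\[
 \prod_{i=1}^k|\zeta_i|^{-1}\le\frac1k\sum_{j=1}^k\prod_{i\ne j}|\zeta_i|^{-k/(k-1)} .
\]
The right side is locally integrable, because any $k-1$ of the $\zeta_i$ are independent and $k/(k-1)<2$.
For $k=2$, the kernel $-\chi^2/z^2$ has zero average on circles.
Its principal value on a test function $f$ is thus $-\int\chi^2z^{-2}\bigl(f-f(0)\psi\bigr)d^2z$, and this integrand is $O(1/|z|)$.
So dominated convergence applies to all cycles.
\end{proof}

\begin{cor}\label{cor:RG}
For a cutoff $\chi$ we have
\begin{equation}\label{eq:limit}
 e^{S[\chi]/\hbar}=\lim_{\epsilon\to0}e^{C_{\chi-\chi_\epsilon}}e^{S/\hbar}.
\end{equation}
The family $S[\chi]$ satisfies conditions (1) and (2) of Definition \ref{dfn:action}, and $S[\chi_L]\to S$ as $L\to0$.
\end{cor}

\begin{proof}
Both limits follow from Proposition \ref{prop:graphs}, since $\chi_\epsilon\to0$ away from the origin.
A contraction with a smooth kernel only changes the test function on which the distribution of a graph is evaluated.
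So the identity $e^{C_{\chi'-\chi}}e^{C_{\chi-\chi_\epsilon}}=e^{C_{\chi'-\chi_\epsilon}}$ passes to the limit, which gives (1).

Pairing a translation invariant distribution with test functions in all variables but one leaves a smooth function.
Hence the first derivative is smooth.
If $\chi$ is supported in $|z|\le a$, then every edge has length at most $a$ on the support of a graph.
This gives the bound in (2).
\end{proof}

\subsection{The obstruction class}\label{ss:QME}

Throughout this subsection $\chi=1$, so that $p=1/z$ and $P_\chi=P$.
We call a Lie algebra valued form $X$ of total degree $1$ \emph{flat} if $DX=-\frac12[X,X]$.
A gauge transform $X^g=g^{-1}Xg+g^{-1}Dg$ of a flat form is flat.
We view $\Gamma$ as $N_+$-valued by means of the coordinates $y$, and write $M$ for $M(\Gamma)$.

\begin{lem}\label{lem:tree}
We have
\[
 D\Gamma=\xi_A(\Gamma),\qquad B=A^\Gamma,\qquad -J=\rho(B)^M .
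\]
In particular, $DH=0$ and $DJ=J^2$.
\end{lem}

\begin{proof}
Put $E=D\Gamma-\xi_A(\Gamma)$.
Since $\xi$ is a Lie algebra homomorphism and $A$ is odd, $J\xi_A(\Gamma)=-\frac12\xi_{[A,A]}(\Gamma)$.
The chain rule and \eqref{eq:D} give
\[
 D\bigl(\xi_A(\Gamma)\bigr)=-\tfrac12\xi_{[A,A]}(\Gamma)-J\,D\Gamma=-JE .
\]
Applying $D$ to \eqref{eq:Gamma} and using \eqref{eq:rules}, we get $E=-PD(\xi_A(\Gamma))=P(JE)$.
As $J$ has positive degree in $A$, this forces $E=0$.

Consequently $\Gamma^{-1}D\Gamma=-u_A(\Gamma)$, which says that $A^\Gamma=B$.
Also $DM=(\xi_AM)(\Gamma)$, so Lemma \ref{lem:fd}(2) says that $-J=\rho(B)^M$.
Since $A$ is flat, so are $B$, its projection $H$ to the abelian algebra $\frh$, and $-J$.
\end{proof}

\begin{lem}\label{lem:wheel}
We have $\delta\sum_{k\ge2}\frac1kW_k(m,\dots,m)=-\Phi_{\tr}(J)$.
\end{lem}

\begin{proof}
The $d\bar z$-component of $DJ=J^2$ is $\delta m=\partial_{\bar z}\lambda+[\lambda,m]$.
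By cyclic symmetry, the left side is
\begin{equation}\label{eq:tel}
 \sum_{k\ge2}\Bigl(W_k(\partial_{\bar z}\lambda,m,\dots,m)+W_k([\lambda,m],m,\dots,m)\Bigr).
\end{equation}
For $z\neq w$, the partial fraction identity
$\frac1{(z-\zeta)(\zeta-w)}=\frac1{z-w}\bigl(\frac1{z-\zeta}+\frac1{\zeta-w}\bigr)$ gives
\[
 \frac1\pi\int\frac{\partial_{\bar\zeta}\lambda(\zeta)}{(z-\zeta)(\zeta-w)}\,d^2\zeta=\frac{\lambda(z)-\lambda(w)}{z-w}.
\]
The integral $W_{k+1}$ converges absolutely for $k\ge2$, so we may integrate over its first variable first.
This yields
\[
 W_{k+1}(\partial_{\bar z}\lambda,m,\dots,m)=-W_k([\lambda,m],m,\dots,m).
\]
For $k=2$, split the remaining integral into its two terms on $|z-w|>\epsilon$, which produces the principal value on the right.

Hence \eqref{eq:tel} telescopes to $W_2(\partial_{\bar z}\lambda,m)$.
The principal value of $-1/z^2$ is $\partial(1/z)$, and $\frac1{\pi z}*\partial_{\bar z}\lambda=\lambda$.
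Therefore
\[
 W_2(\partial_{\bar z}\lambda,m)=\frac1\pi\int\tr(m\,\partial\lambda)\,d^2z .
\]
This equals $-\Phi_{\tr}(J)$, because the $d\bar z$-component of $J\partial J$ is $m\,\partial\lambda-\lambda\,\partial m$.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $\frk$ be the Lie algebra of a matrix group, with an invariant symmetric form $(-,-)$.
Let $g$ be a polynomial function of $\Gamma$ with values in a subgroup whose Lie algebra is isotropic.
For a compactly supported flat $\frk$-valued form $X$, we have
\[
 \Phi_{(-,-)}(X^g)=\Phi_{(-,-)}(X)+\delta\Br{(X,\partial g\,g^{-1})}.
\]
\end{lem}

\begin{proof}
Put $r=Dg\,g^{-1}$ and $s=\partial g\,g^{-1}$.
Then $r$ is odd, $s$ is even, and $Ds=\partial r+[r,s]$.
Since $X^g=g^{-1}(X+r)g$, we have
\[
 (X^g,\partial X^g)=\bigl(X+r,\ \partial X-[s,X]+Ds\bigr).
\]
Isotropy gives $(r,Ds)=0$.
Invariance and flatness give
\[
 (r,\partial X-[s,X])=\partial(r,X)+(X,Ds),\qquad
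 -(X,[s,X])=([X,X],s)=-2(DX,s).
\]
Adding up, $(X^g,\partial X^g)=(X,\partial X)+\partial(r,X)-2D(X,s)$.
Now apply \eqref{eq:rules}.
\end{proof}

\begin{thm}\label{thm:QME}
We have $\delta S[1]=\hbar\,\Phi_\kappa(A)$.
\end{thm}

\begin{proof}
We apply $\delta$ to the four terms of \eqref{eq:Schi}, using \eqref{eq:rules} and Lemma \ref{lem:tree}.
The first term is killed, since $\beta$, $b$, $\xi_A(\Gamma)=D\Gamma$ and $H$ are all $D$-closed.
The third gives $\frac12\br{\kappa'(H,\partial DPH)}=\Phi_{\kappa'}(H)$, since $DPH=H$.
The fourth is computed in Lemma \ref{lem:wheel}.
Thus
\[
 \hbar^{-1}\delta S[1]=\delta\Br{\omega_A(\Gamma)}+\Phi_{\kappa}(H)-\Phi_{\kappa_c}(H)-\Phi_{\tr}(J).
\]
We apply Lemma \ref{lem:gauge} to $B=A^\Gamma$ with the form $\kappa$, and to $-J=\rho(B)^M$ with the trace form.
This is allowed because $\frn_+$ and the strictly triangular matrices are isotropic.
Together with Lemma \ref{lem:fd}(3), it gives
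\begin{align*}
 \Phi_\kappa(H)&=\Phi_\kappa(A)+\delta\Br{\kappa(A,\partial\Gamma\,\Gamma^{-1})},\\
 \Phi_{\tr}(J)&=-\Phi_{\kappa_c}(H)+\delta\Br{\tr(\rho(B)\,\partial M\,M^{-1})}.
\end{align*}
On substitution, the terms $\Phi_{\kappa_c}(H)$ cancel.
The three $\delta$-exact terms cancel by the definition \eqref{eq:omega} of $\omega$, and $\Phi_\kappa(A)$ remains.
\end{proof}

\subsection{The outer quantum action and the Noether map}\label{ss:Noether}

Put $Z[\chi]=e^{S[\chi]/\hbar}$.

\begin{prop}\label{prop:Noether}
The family $S[\chi]$ is an $S^1$-invariant quantum outer-action.
The generating functions $Z[\chi]$ define a map of amenably holomorphic factorization algebras
\[
 w\colon\bbU^\hbar_{\phi(\kappa)}(\clG_1)[\hbar^{-1}]\lto\Obs^q_{\clW_\kappa}[\hbar^{-1}].
\]
\end{prop}

\begin{proof}
Theorem \ref{thm:QME} says that $\delta Z[1]=\Phi_\kappa(A)Z[1]$.
Apply $e^{C_{\chi-1}}$, and use \eqref{eq:Qchi} and Corollary \ref{cor:RG}.
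This gives \eqref{eq:cochain} for $Z[\chi]$, or equivalently
\[
 \delta S[\chi]+\tfrac12\{S[\chi],S[\chi]\}_\chi+\hbar\Delta_\chi S[\chi]=\hbar\,\Phi_\kappa(A).
\]
So we have a quantum outer-action, with obstruction $\phi(\kappa)$.

Every vertex of a graph carries a factor $A$.
If $A$ is supported in $U$, the Taylor coefficients of $Z[\chi]$ are therefore observables in $U$.
They have distribution kernels and are Laurent polynomials in $\hbar$.
Hence $w(e^A)=Z[\chi](A)$ defines smooth linear maps, compatible with inclusions and units.
They are cochain maps by \eqref{eq:cochain}, and they do not depend on $\chi$ by the renormalization group equation.

Suppose that $A'$ and $A''$ have disjoint supports.
Apply \eqref{eq:Leib}, for the profile $\chi-\chi_\epsilon$, to the product $e^{S(A')/\hbar}e^{S(A'')/\hbar}=e^{S(A'+A'')/\hbar}$.
As $\epsilon\to0$, the kernel of $C^\times_{\chi-\chi_\epsilon}$ converges with all derivatives away from the diagonal.
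So \eqref{eq:limit} gives
\[
 Z[\chi](A'+A'')=Z[\chi](A')*Z[\chi](A''),
\]
which says that $w$ preserves products.

Finally, $S$ and the contractions \eqref{eq:contr} are invariant under translations and rotations.
They are also invariant under the derivation induced by $\partial/\partial(d\bar z)$, which is the homotopy trivializing $\partial_{\bar z}$.
Indeed, $\br{\partial F/\partial(d\bar z)}=0$ for all $F$, and \eqref{eq:contr} differentiates only in $0$-form components.
By \eqref{eq:limit}, $Z[\chi]$ has the same invariance, so $w$ is equivariant.
\end{proof}

\subsection{The Wakimoto realization}\label{ss:Wak}

The \emph{Wakimoto realization} \cite[Theorem 6.2.1]{Fre07} is the homomorphism of vertex algebras given on Chevalley generators by
\begin{equation}\label{eq:Wak}
 e_i\mapsto\beta(\xi_{e_i}(\gamma)),\quad
 h_i\mapsto\beta(\xi_{h_i}(\gamma))+b(h_i),\quad
 f_i\mapsto\beta(\xi_{f_i}(\gamma))+\gamma_{\alpha_i}b(h_i)+k_i\,\partial\gamma_{\alpha_i}
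\end{equation}
for suitable constants $k_i$, all products being normally ordered.
There is at most one homomorphism of this form.
Indeed, $\xi_{e_i}y_{\alpha_i}=1$, so the image of $e_i$ has the singular product $(z-w)^{-2}$ with $\partial\gamma_{\alpha_i}$.
The relation $(e_i)_{(1)}f_i=\kappa(e_i,f_i)|0\rangle$ then fixes $k_i$, and the Chevalley generators generate $V^\kappa(\frg)$.

\begin{proof}[Proof of Theorems \ref{thm:crit} and \ref{thm:gen}]
By Proposition \ref{prop:Noether}, it remains to identify the homomorphism $\bbV(w)$.
We compute at $\chi=1$.
The part of $Z[1]$ linear in $A$ is $S/\hbar$, so $w$ sends the generator \eqref{eq:gen} to $t^{-1}\br{\sigma j_x}$.
We have $\db(\psi/z)=\sigma+\pi\delta_0\,d\bar z$, where $\delta_0$ is the Dirac measure, and $Dj_x=0$.
Hence
\[
 \br{\sigma j_x}=j_x(0)-Q\br{z^{-1}\psi\,j_x},
\]
where $j_x(0)$ is the value of the $0$-form component at the origin.
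Thus $\bbV(w)$ sends $x_{(-1)}|0\rangle$ to $t^{-1}j_x(0)$.
This is a Laurent polynomial in $\hbar$, so we may set $\hbar=2\pi i$.
By \S\ref{ss:free}, we obtain a homomorphism
\[
 V^\kappa(\frg)\lto\beta\gamma^{\otimes\dim\frn_+}\otimes\pi^{\kappa-\kappa_c},\qquad
 x\longmapsto\beta(\xi_x(\gamma))+b(\bar v_x(\gamma))+\omega_x(\gamma).
\]

The maps $x\mapsto\bar v_x$ and $x\mapsto\omega_x$ are equivariant for the maximal torus, and $y_\alpha$ and $dy_\alpha$ have weight $-\alpha$.
So $\bar v_{e_i}$, $\omega_{e_i}$ and $\omega_{h_i}$ vanish, and $\bar v_{h_i}$ is constant.
Likewise $\bar v_{f_i}$ is a multiple of $y_{\alpha_i}$, and $\omega_{f_i}$ is a multiple of $dy_{\alpha_i}$.
Expanding at the identity, where $n=1-y+\cdots$, gives $\bar v_{h_i}=h_i$ and $\bar v_{f_i}=y_{\alpha_i}h_i$.
Our homomorphism therefore has the form \eqref{eq:Wak}, so it is the Wakimoto realization.
This proves Theorem \ref{thm:gen}, and the same argument with $b$ deleted proves Theorem \ref{thm:crit}.
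\end{proof}

\begin{rem}
Evaluating \eqref{eq:omega} at the identity gives the constants:
\[
 k_i=\kappa(e_i,f_i)+\tr\Bigl(\rho(f_i)\,\frac{\partial M}{\partial y_{\alpha_i}}(0)\Bigr).
\]
For $\mathfrak{sl}_2$ we have $M=1$, and we recover Wakimoto's current $f\mapsto-\gamma^2\beta+\gamma\,b(h)+\kappa(e,f)\,\partial\gamma$.
\end{rem}

\begin{rem}
Along non-simple negative roots, \eqref{eq:S} contains terms that are absent from the functional displayed in \cite[\S4.3]{Yan26}.
For example, for $\mathfrak{sl}_3$ and $n=\exp(-y)$, the lowest root vector has
$\bar v_{E_{31}}=y_{\alpha_1+\alpha_2}(h_1+h_2)+\frac12y_{\alpha_1}y_{\alpha_2}(h_1-h_2)$.
Such terms are forced, since the homomorphism is determined by \eqref{eq:Wak}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}

We end with two questions that are not settled here.
\begin{enumerate}[label=(\roman*)]
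\item The proof of Lemma \ref{lem:tree} uses only the homotopy formula for $P$, whereas Lemma \ref{lem:wheel} uses partial fractions in one variable.
Is there an equally short treatment of the wheels on $\bbC^d$?
Combined with higher Chern--Simons transgression, it might give closed formulas for the maps of \cite[\S5]{Yan26}.
\item The formulas of \cite{dBF97} cover every parabolic subalgebra.
Can the argument be extended to that case, with the Heisenberg theory replaced by the Kac--Moody factorization algebra of a Levi subalgebra?
\end{enumerate}

\end{document}
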